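\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\co}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Qbar}{\bar{\mathbb{Q}}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\disc}{disc}

\begin{document}
\title{Ideal Class Groups and the Number of Fields\\ in a Family with Many Parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

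\begin{abstract}
Levin's specialization theorem produces many points on a variety whose fields of definition have a large class group. We strengthen it, for families of any dimension carrying a suitable function, by bounding the number of times each field occurs. As an application, for all $m\geq 2$, $n\geq 3$ and every signature $(r_1,r_2)$ of degree $n$, we find $\gg X^{\gcd(m,n)/(2m)}$ fields with absolute discriminant below $X$ and a class group of $m$-rank at least $r_2+1$. The previous exponent in this quantitative form of Nakano's theorem was at most $1/(mn)$. For any fixed $m$-rank we obtain, in every signature, an exponent that tends to $1/2$ as the degree grows.
\end{abstract}

\section{Introduction}

The aim of this paper is to count the number fields produced by Levin's specialization theorem \cite[Theorem 9]{Lev}. That theorem starts from a variety $V$ over $\Q$ and a map $V\to\A^l$ of degree $n$. For most points $P$ above a suitable set of integer points, it bounds from below the $m$-rank\footnote{The $m$-rank $\rk_mA$ of a finite abelian group $A$ is the greatest $r$ for which $(\Z/m\Z)^r$ embeds in $A$.} of the class group of $\Q(P)$. It counts points rather than fields. To obtain distinct fields, Levin restricts to a curve in $V$. This discards all the parameters but one, and the resulting exponents tend to $0$ as $n$ grows. Our general result, Theorem \ref{main}, counts fields while many parameters vary.

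To state its consequences, let $n=r_1+2r_2$. Write $\cN_{m,\rho}(r_1,r_2;X)$ for the number of isomorphism classes of number fields $k$ with $r_1$ real and $r_2$ complex places, whose normal closure has Galois group $S_n$, and which satisfy
\[
|d_k|<X,\qquad \rk_m\Cl(k)\geq\rho .
\]
The condition on the Galois group excludes fields that merely inherit their ideal classes from a fixed subfield.

\begin{theorem}\label{nak}
Let $m\geq2$ and $n=r_1+2r_2\geq3$. Then
\begin{equation}\label{first}
\cN_{m,r_2+1}(r_1,r_2;X)\gg X^{\frac{\gcd(m,n)}{2m}} .
\end{equation}
If $m\geq n+2$, then also
\begin{equation}\label{second}
\cN_{m,r_2+1}(r_1,r_2;X)\gg X^{\frac{1}{2m-n}} .
\end{equation}
\end{theorem}

The rank $r_2+1$ is that of Nakano's theorem \cite{Nak}. In Levin's quantitative version \cite[Theorem 31]{Lev} the exponent lies between $\frac1{mn(n-1)}$ and $\frac1{mn}$, according to the signature. Theorem \ref{nak} multiplies it by at least $n/2$ in every case, and by a factor of order $n^2$ for many signatures. It also removes a logarithm.

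When the rank is small compared with the degree, we can do much better. Let $\varphi$ be Euler's function.

\begin{theorem}\label{half}
Let $m\geq3$, $\rho\geq1$ and $n=r_1+2r_2>\rho\varphi(m)$. For every $\epsilon>0$,
\[
\cN_{m,\rho}(r_1,r_2;X)\gg X^{\frac{n-\rho\varphi(m)}{2(n-1)}-\epsilon}.
\]
\end{theorem}

A bound for $m=2$ follows from the case $m=4$. For totally real fields with an ideal class of order $m$, Theorem \ref{half} replaces Levin's exponent $\frac1{2m(n-1)}$ by $\frac12-\frac{\varphi(m)-1}{2(n-1)}-\epsilon$. For large $n$, the best lower bound we know for the number of \emph{all} $S_n$-fields of degree $n$ is $X^{\frac12+\frac1{n-1}}$ \cite{BSW}. Compared with this, requiring the class group to contain a given finite abelian group costs only $O(1/n)$ in the exponent.

The idea is as follows. A number field of degree $n$ has few ideals dividing a given integer, and each has few generators whose conjugates are of moderate size. Suppose that $V$ carries a function $\gamma$ whose zeros and poles depend on only some of the parameters. Once these are fixed, a given field has room for very few values $\gamma(P)$. If $\gamma(P)$ determines the other parameters, then different choices of them give essentially different fields. No information on the squarefree part of a discriminant is needed.

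We apply this to polynomials of degree $n$ that take $m$-th power values at prescribed points. In the simplest form, the values at $0,1,\ldots,n$ are $b_0^m,\ldots,b_n^m$ with $b_i\asymp N$. The discriminant is then $O(N^{2m(n-1)})$, and fixing $b_0$ and $b_1$ leaves $\gg N^{n-1}$ fields. One would like to recover the two parameters that were fixed.

\begin{question}\label{Q}
For all $m\geq2$ and $n\geq3$, is $\cN_{m,r_2+1}(r_1,r_2;X)\gg X^{\frac{n+1}{2m(n-1)}-\epsilon}$?
\end{question}

This is the analogue of the exponent $\frac3{2m}$ that Levin suggests for quadratic fields \cite[\S5.3]{Lev}. Theorem \ref{nak} gives a positive answer when $\gcd(m,n)>1$, and when $n+2\leq m\leq n(n+1)/4$. In the other cases our exponent falls short, by a factor of at most $\frac{n+1}{n-1}$. We prove nothing new for $n=2$.

\section{Overview of Earlier Results}

Yamamoto \cite{Yam} constructed, for every $m$, infinitely many imaginary quadratic fields with $\rk_m\Cl(k)\geq2$ and real quadratic fields with $\rk_m\Cl(k)\geq1$. In arbitrary signature Azuhata and Ichimura \cite{AI} obtained the rank $r_2$, and Nakano \cite{Nak} the rank $r_2+1$. The counting results valid in all degrees are listed in Table \ref{tab}.

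\begin{table}[ht]
\caption{Exponents $\alpha$ for which there are at least $X^{\alpha-o(1)}$ fields of degree $n\geq3$ with $|d_k|<X$ and the stated $m$-rank.}\label{tab}
\centering
\medskip
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|l|c|c|}
\hline
Source & $m$-rank & $\alpha$\\ \hline
Bilu, Luca \cite{BL} & $1$ & $\frac1{2m(n-1)}$\\ \hline
Levin \cite{Lev07} & $\lfloor n/2\rfloor$ & $\frac1{m(n-1)}$\\ \hline
Levin \cite{Lev} & $r_2+1$ & from $\frac1{mn(n-1)}$ to $\frac1{mn}$\\ \hline
Theorem \ref{nak} & $r_2+1$ & $\frac{\gcd(m,n)}{2m}$; also $\frac1{2m-n}$ if $m\geq n+2$\\ \hline
Theorem \ref{half} ($m\geq3$) & $\rho<n/\varphi(m)$ & $\frac{n-\rho\varphi(m)}{2(n-1)}$\\ \hline
\end{tabular}
\end{table}

The geometric method was developed further by Gillibert and Levin; see their survey \cite{GL}. Bilu and Gillibert \cite{BG}, extending an argument of Mestre \cite{Mes}, gave a version for abelian covers of curves in which the unit rank is not lost. In these works the fields are counted along a curve, by a theorem of Dvornicich and Zannier \cite{DZ}. Kulkarni and Levin \cite{KL} improved that count for quadratic fields.

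Several of our ingredients have precedents. Ellenberg and Venkatesh \cite{EV} obtain lower bounds for the number of fields by bounding the number of small generators of each. Counting elements through their ideals and the unit lattice is classical. For $n=2$, interpolating $m$-th powers gives the ternary form of \cite[Theorem 24]{Lev}. Totally ramified primes are the source of the ideal classes in \cite{RZ}, and we use them to gain the factor $\gcd(m,n)$. The local argument at the primes dividing $m$ in Section \ref{sechalf} is that of \cite{Mes,BG}.

\section{Hilbert's Irreducibility Theorem}

Varieties are defined over $\Q$ and are geometrically integral. Let $\bt=(t_1,\ldots,t_l)$ be the coordinates on $\A^l$, and let $|\bi|$ be the maximum norm of $\bi\in\Z^l$. A generically finite dominant rational map to $\A^l$ restricts to a finite \'etale cover of a dense open set. We consider fibers only over such a set.

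We need to fix some parameters while others vary. It is therefore convenient to have a form of Hilbert's theorem that holds on a whole residue class. The following form is known \cite{Eke}, and we recall its proof.

\begin{lemma}\label{HIT}
Let $\psi:W\to\A^l$ be a generically finite dominant rational map with geometric monodromy group $G$. Let $L$ be a number field, $M_0$ a positive integer, and $F\in\Z[\bt]$ nonzero. There are an integer $M_1>1$ prime to $M_0$ and a residue class in $\Z^l$ modulo $M_1$ such that, for every $\bi$ in the class, $F(\bi)$ is prime to $M_1$ and the permutation group induced by $\Gal(\Qbar/L)$ on $\psi^{-1}(\bi)$ contains $G$.
\end{lemma}

\begin{proof}
Enlarge $L$ so that the Galois closure of $\psi$ over $L$ is geometrically irreducible, with group $G$. Replace $F$ by a multiple so that this cover extends to a finite \'etale $G$-cover over $\co_L[\bt,1/F]$. Let $\sigma\in G$. By the Chebotarev theorem for varieties over finite fields \cite{Eke}, modulo every prime of $L$ of large norm there is a point over the residue field with $F\neq0$ and with Frobenius conjugate to $\sigma$.

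Choose such points modulo primes of $L$ lying above distinct rational primes $p_\sigma\nmid M_0$ that split completely in $L$. They define a class modulo $M_1=\prod p_\sigma$. For $\bi$ in this class, the decomposition group at $\bi$ meets every conjugacy class of $G$. By Jordan's lemma it equals $G$.
\end{proof}

\section{Theorems and Proofs}

Let $\phi:V\to\A^l$ be a generically finite dominant rational map of degree $n>1$, and let $m>1$. For $\bi\in\Z^l$ choose $P_\bi\in\phi^{-1}(\bi)$ and put $k_\bi=\Q(P_\bi)$. We allow two sources of ideal classes. The first is that of \cite[Theorem 9]{Lev}, and the second is modeled on \cite{BG}.

\begin{itemize}
\item[(K)] We are given a finite set $S$ of places of $\Q$ containing $\infty$, and functions $f_1,\ldots,f_r\in\Q(V)^*$ with
\[
\left[\Qbar(V)\bigl(\sqrt[m]{f_1},\ldots,\sqrt[m]{f_r}\bigr):\Qbar(V)\right]=m^r .
\]
Call $\bi$ \emph{admissible} if each $f_j(P_\bi)$ generates the $m$-th power of a fractional ideal of the ring of $S$-integers $\co_{k_\bi,S}$. Put $\rho_\bi=r+\#S_{\rm fin}-\rk\co_{k_\bi,S}^*$, where $S_{\rm fin}$ is the set of primes in $S$.
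\item[(C)] We are given a variety $W$ and a Galois cover $W\to V$, possibly ramified, with group $(\Z/m\Z)^r$. Call $\bi$ \emph{admissible} if the extension of $k_\bi$ generated by a point above $P_\bi$ is unramified at all places, including the infinite ones. Put $\rho_\bi=r$.
\end{itemize}

Split the coordinates as $\bt=(\bu,\bv)$, where $\bu$ consists of the first $s$. We say that $\gamma\in\Q(V)^*$ \emph{separates $\bv$, with support $h$}, if $h\in\Z[\bu]$ is nonzero and
\begin{enumerate}
\item[(i)] $h\gamma$ and $h\gamma^{-1}$ are integral over $\Z[\bt]$;
\item[(ii)] the coordinates $\bv$ are algebraic over the field generated by $\bu$ and the coefficients of the characteristic polynomial of $\gamma$ for $\Q(V)/\Q(\bt)$.
\end{enumerate}
Let $\tau(a)$ be the number of positive divisors of $a$.

\begin{theorem}\label{main}
Assume {\rm(K)} or {\rm(C)}, and suppose that $\gamma$ separates $\bv$, with support $h$. There is a dense open set $U\subset\A^l$ with the following properties.
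\begin{enumerate}
\item[\rm(a)] Given $M_0\geq1$ and a nonzero $F\in\Z[\bt]$, there are $M_1$ prime to $M_0$ and a residue class modulo $M_1$, contained in $U$, on which $F$ is prime to $M_1$ and $[k_\bi:\Q]=n$. For every admissible $\bi$ in the class,
\[
\rk_m\Cl(k_\bi)\geq\rho_\bi .
\]
If $\phi$ has geometric monodromy group $S_n$, then the normal closure of $k_\bi$ has group $S_n$ throughout the class.
\item[\rm(b)] Let $k$ be a field of degree $n$, let $\bu\in\Z^s$, and let $T\geq2$. The number of integer points $\bi=(\bu,\bv)$ of $U$ such that $k_\bi\cong k$, and all conjugates of $\gamma(P_\bi)$ have absolute value in $[T^{-1},T]$, is
\[
\ll \tau(h(\bu))^{2n}(\log T)^n .
\]
The implied constant is independent of $k$, $\bu$ and $T$.
\item[\rm(c)] For given $k$ of degree $n$ and given $\bu$, only $O(N^\epsilon)$ integer points $\bi=(\bu,\bv)$ of $U$ have $|\bi|\leq N$ and $k_\bi\cong k$. Hence any set $\mathbf J$ of integer points of $U$ with $|\bi|\leq N$ and $[k_\bi:\Q]=n$ yields $\gg N^{-s-\epsilon}\,\#\mathbf J$ nonisomorphic fields.
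\end{enumerate}
\end{theorem}

Parts (b) and (c) are not restricted to a residue class. In particular, (c) applies to the set of points in $U$ supplied by \cite[Theorem 9]{Lev}.

\begin{proof}
In case (K), let $W$ be a variety with function field $\Q(V)(\sqrt[m]{f_1},\ldots,\sqrt[m]{f_r})$. It is geometrically integral by hypothesis. Let $\chi(\bt)$ be the vector of coefficients of the characteristic polynomial of $\gamma$. By (ii), the map $\bt\mapsto(\bu,\chi(\bt))$ is generically finite onto its image.

Choose $U$ so that this map is defined on $U$ and has fibers of bounded cardinality there. Shrink $U$ so that $V$ and $W$ are finite \'etale over it, and so that $h$, $\gamma$ and (in case (K)) the $f_j$ are regular and nonzero over it.

(a) In case (C), put $L=\Q$. In case (K), let $L$ contain all roots of unity of degree at most $n$, and all $m$-th roots of $-1$ and of the primes in $S$. Apply Lemma \ref{HIT} to $W\to\A^l$, after multiplying $F$ by a nonzero polynomial vanishing outside $U$. Let $\bi$ lie in the resulting class, let $k=k_\bi$, and let $Q\in W$ lie above $P_\bi$. The geometric monodromy group is transitive, so
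\[
[Lk:L]=n,\qquad [L(Q):Lk]=m^r .
\]
It also maps onto the geometric monodromy group of $\phi$. This proves the claims about the degree and the Galois group.

Now let $\bi$ be admissible. In case (C), the extension $\Q(Q)/k$ is everywhere unramified with group $(\Z/m\Z)^r$. Class field theory gives $\rk_m\Cl(k)\geq r$.

In case (K), we have $k\cap L=\Q$, so $k^*/\{\pm1\}$ is torsion-free. Let $p\mid m$ be prime, and suppose that
\[
\prod_j f_j(P_\bi)^{a_j}\prod_{q\in S_{\rm fin}}q^{c_q}\in\pm k^{*p}.
\]
The first product is then a $p$-th power in $Lk$, so $p$ divides every $a_j$ by Kummer theory. Thus $\pm\prod q^{c_q}$ has a $p$-th root in $k$. This root lies in $k\cap L=\Q$, so $p$ divides every $c_q$. Extracting roots one prime at a time, we see that the $f_j(P_\bi)$ and the primes of $S$ generate a subgroup
\[
A\cong(\Z/m\Z)^{r+\#S_{\rm fin}}\quad\text{of}\quad k^*/\pm k^{*m}.
\]
If $\alpha$ represents an element of $A$, then $\alpha\co_{k,S}=\mathfrak a^m$ for some $\mathfrak a$. The kernel of the homomorphism $A\to\Cl(\co_{k,S})$, $\alpha\mapsto[\mathfrak a]$, lies in the image of $\co_{k,S}^*/\{\pm1\}$. It is therefore generated by at most $\rk\co_{k,S}^*$ elements, and the image of $A$ has $m$-rank at least $\rho_\bi$. Since $\Cl(\co_{k,S})$ is a quotient of $\Cl(k)$, part (a) follows.

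(b) Put $H=h(\bu)$, which we may assume is nonzero. For each point being counted, choose an isomorphism $k_\bi\cong k$, and let $\alpha\in k$ be the image of $\gamma(P_\bi)$. The characteristic polynomial of $\alpha$ has coefficients $\chi(\bi)$. So each $\alpha$ comes from $O(1)$ points, and it suffices to count the elements $\alpha$.

By (i), $H\alpha$ and $H/\alpha$ are algebraic integers. Hence the ideal $(H\alpha)$ divides $(H^2)$. If $p^a$ exactly divides $H^2$, the number of ideals dividing $(p^a)$ is $\prod_{\mathfrak p\mid p}(ae_{\mathfrak p}+1)\leq(a+1)^n$. There are thus at most $\tau(H^2)^n\leq\tau(H)^{2n}$ possibilities for the ideal $(\alpha)$.

There are $O((\log T)^n)$ possibilities for the integers $\lfloor\log_2|\sigma\alpha|\rfloor$, where $\sigma$ runs over the embeddings of $k$ in $\mathbb C$. If two elements have the same ideal and the same integers, their ratio is an algebraic integer of degree at most $n$ whose conjugates have absolute value at most $2$. The number of such algebraic integers is bounded in terms of $n$. This proves (b).

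(c) If $|\bi|\leq N$, then $1\leq|H|\leq N^{O(1)}$. By (i), the numbers $H\gamma(P_\bi)^{\pm1}$ are roots of monic polynomials with coefficients of size $N^{O(1)}$. So we may take $T=N^{O(1)}$ in (b) and use the divisor bound. The last assertion follows because $\bu$ takes $O(N^s)$ values.
\end{proof}

\section{Applications}

In each application, $V$ is a hypersurface $g(x)=0$, where $g$ has degree $n$ in $x$ and its coefficients are polynomials in the parameters. The map $\phi$ forgets $x$. After specializing, we write $\theta$ for a root of $g$ and $k=\Q(\theta)$. We use the classical fact that $d_k$ divides the discriminant of any irreducible polynomial in $\Z[x]$, monic or not, with root $\theta$.

\subsection{Two preliminary lemmas}

\begin{lemma}\label{val}
Let $v$ be a nonarchimedean valuation. Suppose that $a$ and the coefficients of $g$ are $v$-integral, and that $g(\theta)=0$.
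\begin{enumerate}
\item[\rm(a)] If $v(\theta)<0$, then $v(\theta-a)=v(\theta)$.
\item[\rm(b)] If $v(\theta-a)>0$, then $v(g(a))>0$. If also $v(g'(a))=0$, then $v(\theta-a)=v(g(a))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is clear. For (b), Taylor expansion gives $-g(a)=(\theta-a)\bigl(g'(a)+(\theta-a)z\bigr)$ with $v(z)\geq0$.
\end{proof}

The next lemma provides the coprimality needed to apply Lemma \ref{val}(b).

\begin{lemma}\label{sieve}
Let $n\geq3$ and let $M$ be a multiple of $(5mn)!$. For $0\leq i\leq n$, let $G_i\in\Z[b_0,\ldots,b_n]$ have degree at most $m$ and not involve $b_i$. Suppose that, as a polynomial in $b_2,\ldots,b_n$, each $G_i$ has a coefficient of the form $c\,b_0^{a}b_1^{a'}$, where $c\neq0$ and all prime factors of $c$ divide $M$. Fix a class in $\Z^{n+1}$ modulo $M$ whose coordinates are prime to $M$, and a closed cube $\cB\subset\R^{n+1}$ of positive volume that meets no coordinate hyperplane.

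Then for all large $N$ there are $b_0,b_1$, with $|b_0|$ and $|b_1|$ prime, and $\gg N^{n-1}$ tuples $(b_2,\ldots,b_n)$, such that $\bb=(b_0,\ldots,b_n)$ lies in $N\cB$ and in the given class, and
\[
\gcd(b_i,G_i(\bb))=1\qquad(0\leq i\leq n).
\]
\end{lemma}

\begin{proof}
Choose $b_0,b_1$ with $|b_0|\neq|b_1|$ by the prime number theorem for arithmetic progressions. Choose $b_2,\ldots,b_n$ independently and uniformly, each from $Y\asymp N$ consecutive members of its class that lie in the required interval.

Let $p\nmid M$ be prime. Each of $b_2,\ldots,b_n$ takes any given value modulo $p$ with probability at most $\delta_p=1/p+1/Y$. By induction on the number of variables, a nonzero polynomial of degree at most $m$ over $\mathbb F_p$ vanishes with probability at most $m\delta_p$.

For $i=0,1$, the polynomial $G_i$ in $b_2,\ldots,b_n$ is nonzero modulo $|b_i|$. So the $i$-th condition fails with probability $O(1/N)$. Let $i\geq2$. The probability that $b_0$ or $b_1$ divides $b_i$ is $O(1/N)$. Any other prime $p$ dividing $b_i$ satisfies $p\nmid M$ and $5mn<p\ll N$. The polynomial $G_i$ is nonzero modulo such a prime and does not involve $b_i$. Hence $p$ divides both $b_i$ and $G_i(\bb)$ with probability at most $m\delta_p^2\leq 2m(p^{-2}+Y^{-2})$. Summing over $p$ and $i$, the probability of failure is at most $2/5+O(1/N)$.
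\end{proof}

\subsection{Interpolation at fixed points}

\begin{proof}[Proof of \eqref{first}]
Put $\mu=m/\gcd(m,n)$, so that $m\mid\mu n$. Let $\lambda_0,\ldots,\lambda_n$ be the polynomials of degree $n$ with $\lambda_i(j)=\delta_{ij}$ for $0\leq j\leq n$. Then $n!\lambda_i\in\Z[x]$. Take parameters $q_1,\ldots,q_n,b_0,\ldots,b_n$, put $q_0=1$, and define
\[
g(x)=\sum_{i=0}^nq_ib_i^\mu\lambda_i(x),\qquad
f_j=\frac1{q_j}\left(\frac{x-j}{x}\right)^n\quad(1\leq j\leq n).
\]
Thus $g(i)=q_ib_i^\mu$.

\emph{The hypotheses of Theorem \ref{main}.} The polynomial $g$ has degree one in $q_1,\ldots,q_n$, with coprime coefficients, so it is absolutely irreducible. The ratios $g(j)/g(0)$, together with the $b_i$, are independent generators of the field of parameters. So $g/g(0)$ is the generic polynomial of degree $n$ with constant term $1$, and the geometric monodromy group is $S_n$.

Given $j\geq1$, choose $j'\geq1$ different from $j$ and solve $g=0$ for $q_{j'}$. This identifies $V$ birationally with the affine space in the remaining variables. Along its hyperplane $q_j=0$, the function $f_j$ has a simple pole and the other $f_i$ are units. Hence (K) holds with $r=n$. We take $S=\{\infty\}$.

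Let $\bu=(q_1,\ldots,q_n,b_0,b_1)$ and $\gamma=(x-1)/x$. Up to a scalar, the characteristic polynomial of $\gamma$ is
\[
n!\,(1-y)^n\,g\bigl(1/(1-y)\bigr).
\]
This has coefficients in $\Z[\bt]$, leading coefficient $\pm n!\,g(0)$, and constant term $n!\,g(1)$. The characteristic polynomial determines $g/g(0)$, and hence, with $\bu$, every $b_i^\mu$. So $\gamma$ separates $(b_2,\ldots,b_n)$, with support $h=n!\,q_1(b_0b_1)^\mu$.

Apply Theorem \ref{main}(a) with $M_0=(5mn)!$ and with $F$ the product of all the parameters. This gives a class modulo $M_1$ whose coordinates are prime to $M_1$.

\emph{The primes $q_j$.} We fix $q_1,\ldots,q_n$ in turn. Let $E_j$ be the field generated by the roots of unity of order $M_0q_1\cdots q_{j-1}$ and by all $\mu$-th roots of $\pm1,\ldots,\pm n$ and $q_1,\ldots,q_{j-1}$. It is Galois over $\Q$ and unramified at the primes dividing $M_1$. It is therefore linearly disjoint from the $M_1$-th cyclotomic field. By Chebotarev's theorem we can choose a prime $q_j$ that splits completely in $E_j$ and has the prescribed residue modulo $M_1$.

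Then $q_j\equiv1\pmod{M_0q_1\cdots q_{j-1}}$. Consequently, for every $j\geq1$ and every $i\neq j$, both $q_i$ and $i-j$ are nonzero $\mu$-th powers modulo $q_j$.

\emph{The integers $b_i$.} Put $M=M_0M_1q_1\cdots q_n$. Besides the prescribed residues modulo $M_1$, we impose $b_i\equiv1\pmod{M_0}$. For each $j\geq1$ we also fix residues satisfying
\begin{equation}\label{eis}
b_j\equiv1,\qquad q_ib_i^\mu\equiv(i-j)^n\quad(i\neq j)\pmod{q_j}.
\end{equation}
This defines a class modulo $M$ whose coordinates are prime to $M$. On this class $g=1+\sum(q_ib_i^\mu-1)\lambda_i$ has integer coefficients.

Choose a monic separable $g^*\in\R[x]$ of degree $n$ with exactly $r_1$ real roots, all negative. Let $\cB$ be a small cube around the point with coordinates $(g^*(i)/q_i)^{1/\mu}$. For $\bb\in N\cB$ the polynomial $N^{-\mu}g$ is close to $g^*$. So $g$ has exactly $r_1$ real roots, and all its roots lie in a fixed compact set avoiding $0$ and $1$.

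Put $G_i=\sum_{j\neq i}n!\,\lambda_j'(i)\,q_jb_j^\mu$, so that $G_i\equiv n!\,g'(i)\pmod{b_i}$. For $j\neq i$, the integer $n!\lambda_j'(i)$ is nonzero and has no prime factor above $n$. Since $n\geq3$, there is always such a $j$ with $j\geq2$. Lemma \ref{sieve} therefore gives primes $b_0,b_1$ and $\gg N^{n-1}$ tuples $(b_2,\ldots,b_n)$ for which
\[
\gcd(b_i,g'(i))=1\qquad(0\leq i\leq n).
\]

\emph{Admissibility.} Let $v$ be a normalized valuation of $k$ above a prime $p$. If $p=q_j$, then \eqref{eis} gives $g\equiv(x-j)^n\pmod p$, and $p$ divides $g(j)$ exactly once. So $g$ is an Eisenstein polynomial in $x-j$. Thus $nv(\theta-j)=v(q_j)$ and $v(\theta-i)=0$ for $i\neq j$, and all the $f_i$ have valuation $0$.

Suppose that $p$ is none of the $q_j$. If $v(\theta)<0$, all the $f_i$ again have valuation $0$. Otherwise Lemma \ref{val}(b) shows that each $v(\theta-i)$ is $0$ or $\mu v(b_i)$. In every case the valuation of each $f_i$ is divisible by $\mu n$, and hence by $m$.

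\emph{The count.} By Theorem \ref{main}(a), each of our points gives an $S_n$-field of signature $(r_1,r_2)$ with
\[
\rk_m\Cl(k)\geq n-(r_1+r_2-1)=r_2+1 .
\]
In Theorem \ref{main}(b), both $T$ and $\tau(h(\bu))$ are bounded independently of $N$. So each field occurs $O(1)$ times, and we have $\gg N^{n-1}$ fields. The coefficients of $g$ are $O(N^\mu)$, so $|d_k|\ll N^{2\mu(n-1)}$. Taking $N$ to be a small multiple of $X^{1/(2\mu(n-1))}$ gives $\gg X^{1/(2\mu)}$ fields with $|d_k|<X$.
\end{proof}

\subsection{Interpolation at moving points}

The discriminant becomes smaller if the value $b_i^m$ is taken at the point $b_i$ itself.

\begin{proof}[Proof of \eqref{second}]
For $n\geq0$ and $m\geq n+2$, let $g_{m,n}\in\Z[b_0,\ldots,b_n][x]$ be the remainder of $x^m$ on division by $\prod_{i=0}^n(x-b_i)$. It is symmetric in the $b_i$ and homogeneous of degree $m$ in all the variables, and $g_{m,n}(b_i)=b_i^m$.

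Write $\eta_j$ for the complete homogeneous symmetric polynomial of degree $j$, and put $e=m-n-1\geq1$. We have
\[
\frac{x^m}{\prod(x-b_i)}=\sum_{j\geq0}\eta_j(\bb)\,x^{e-j}.
\]
It follows that $g_{m,n}$ has degree $n$ in $x$, with leading coefficient $\eta_{e+1}(\bb)$, and that
\begin{equation}\label{const}
g_{m,n}(0)=(-1)^n\,b_0\cdots b_n\,\eta_e(\bb).
\end{equation}
For $n\geq1$ the definition also gives
\begin{equation}\label{rec}
g_{m,n}\big|_{b_n=0}=x\,g_{m-1,n-1}.
\end{equation}
Hence the restriction of $\partial g_{m,n}/\partial x$ to $x=b_i=0$ is
\begin{equation}\label{der}
G_i=(-1)^{n-1}\,\eta_e\bigl((b_j)_{j\neq i}\bigr)\prod_{j\neq i}b_j .
\end{equation}

\begin{lemma}\label{moving}
For $n\geq1$, the polynomial $g_{m,n}$ is absolutely irreducible and has Galois group $S_n$ over $\Qbar(\bb)$. If $r_1+2r_2=n$, there is a nonempty open set of real $\bb$ on which it is separable of degree $n$ with exactly $r_1$ real roots.
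\end{lemma}

\begin{proof}
Suppose that $g_{m,n}$ is a product of two homogeneous factors of positive degree. On setting $x=b_0$, each becomes a multiple of a positive power of $b_0$. So both vanish on $x=b_0=0$, which forces $G_0=0$ and contradicts \eqref{der}.

By \eqref{const} and induction, the specialization \eqref{rec} is separable of degree $n$, and its Galois group is the stabilizer $S_{n-1}$ of one root. A transitive subgroup of $S_n$ containing $S_{n-1}$ is $S_n$.

The last property is an open condition. By \eqref{const} and \eqref{rec}, the case $(n,r_1)$ follows from the case $(n-1,r_1-1)$. So we may assume that $r_1=0$ and $n$ is even. The case $n=0$ is trivial.

For $n\geq2$, set all $b_i=1$. Then $g=g_{m,n}$ is the Taylor polynomial of $x^m$ at $1$, and so
\[
mg-xg'=(m-n)\binom mn(x-1)^n .
\]
Let $x_0$ be a point where $g$ attains its minimum on $\R$. Then $g'(x_0)=0$, and $x_0\neq1$ because $g'(1)=m$. The identity gives $g(x_0)>0$. Thus $g$ has no real root. The same holds for nearby $\bb$, and $g_{m,n}$ is separable for a dense open set of these.
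\end{proof}

Now let $n\geq3$, $g=g_{m,n}$, and $f_j=(x-b_j)/(x-b_0)$ for $1\leq j\leq n$. We check (K), with $r=n$ and $S=\{\infty\}$. Suppose that $\prod f_i^{a_i}$ is a $p$-th power in $\Qbar(V)$ for a prime $p\mid m$, and fix $j\geq1$.

By \eqref{der}, $V$ is smooth at the generic point of the divisor $x=b_j=0$. Since $g(b_j)=b_j^m$, the function $(x-b_j)/b_j^m$ is a unit there, with residue $-1/G_j$. For $i\neq j$, the residue of $x-b_i$ is $-b_i$. It follows that $\eta_e((b_i)_{i\neq j})^{a_j}$ is a Laurent monomial times a $p$-th power.

The polynomial $\eta_e$ is nonconstant, squarefree, and divisible by no variable. Indeed, if all but two variables $y,z$ are set to zero, it becomes $(y^{e+1}-z^{e+1})/(y-z)$. Hence $p\mid a_j$, and (K) follows by Kummer theory.

Let $\bu=(b_0,b_1)$ and $\gamma=f_1$. Up to a scalar, the characteristic polynomial of $\gamma$ is
\[
(1-y)^n\,g\!\left(\frac{b_1-b_0y}{1-y}\right),
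\]
which has leading coefficient $\pm b_0^m$ and constant term $b_1^m$. The characteristic polynomial and $\bu$ determine $g$, and the $b_i$ are roots of $x^m-g$. So $\gamma$ separates $(b_2,\ldots,b_n)$, with support $(b_0b_1)^m$.

Apply Theorem \ref{main}(a) with $M_0=(5mn)!$ and $F=b_0\cdots b_n$, and impose also $b_i\equiv1\pmod{M_0}$. Choose a cube $\cB$ in the open set of Lemma \ref{moving} that avoids the coordinate hyperplanes. The polynomials \eqref{der} have degree $m-1$ and satisfy the hypothesis of Lemma \ref{sieve} with $c=\pm1$. We obtain $b_0,b_1$ and $\gg N^{n-1}$ tuples with $\gcd(b_i,g'(b_i))=1$ for all $i$. These points are admissible by Lemma \ref{val}.

The function $\gamma$ is homogeneous of degree $0$, and $g(b_0)g(b_1)\neq0$ on $\cB$. So $T$ and $\tau(h(\bu))$ are again bounded, and we get $\gg N^{n-1}$ fields of the required kind.

The coefficient of $x^j$ in $g$ has degree $m-j$ in $\bb$. The discriminant of $g$ is therefore homogeneous in $\bb$ of degree
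\[
m(2n-2)-n(n-1)=(n-1)(2m-n).
\]
Thus $|d_k|\ll N^{(n-1)(2m-n)}$, and \eqref{second} follows.
\end{proof}

\subsection{Fixed rank and large degree}\label{sechalf}

In case (K) the unit rank must be overcome before any ideal class is detected. We now use case (C), in which the number of conditions imposed on $g$ does not grow with $n$.

\begin{proof}[Proof of Theorem \ref{half}]
Let $\zeta$ be a primitive $m$-th root of unity and $\Phi_m$ its minimal polynomial. For $a\in(\Z/m\Z)^*$, let $a'$ be the integer in $(0,m)$ with $aa'\equiv1\pmod m$. Put
\[
R(x)=\prod_{j=1}^\rho\Phi_m(x-3j),\qquad
w_j=\prod_{a\in(\Z/m\Z)^*}\left(1-\frac{3j+\zeta^a}{x}\right)^{a'} .
\]
The polynomial $R$ is monic and separable of degree $\nu=\rho\varphi(m)$, and has no real root. Since $m\geq3$, the sum $\sum a'=m\varphi(m)/2$ is divisible by $m$. The next lemma is the standard regular realization of an abelian group; see \cite[Ch.~16]{FJ}.

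\begin{lemma}
There is a Galois cover of curves $Z\to\PP^1$ over $\Q$, with group $(\Z/m\Z)^\rho$, which is branched only at the roots of $R$, has a rational point above $\infty$, and is generated over $\Q(\zeta)$ by the $m$-th roots of the $w_j$.
\end{lemma}

\begin{proof}
Let $y_j\in\Q(\zeta)[[1/x]]$ be the $m$-th root of $w_j$ with constant term $1$, and put $E=\Q(\zeta,x,y_1,\ldots,y_\rho)$. At $3j+\zeta$ the function $w_j$ has a simple zero and the others are units. So $E/\Q(\zeta,x)$ has group $(\Z/m\Z)^\rho$. It is branched only at the roots of $R$.

Let $\sigma_c:\zeta\mapsto\zeta^c$ act on the coefficients of Laurent series. Then $\sigma_c(w_j)=w_j^cz^m$ for some $z\in\Q(\zeta,x)$ with $z(\infty)=1$. Hence $\sigma_c(y_j)=y_j^cz$. Thus the $\sigma_c$ preserve $E$ and commute with the automorphisms $y_j\mapsto\zeta^{e_j}y_j$. Their fixed field $E\cap\Q((1/x))$ is the function field of the required curve.
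\end{proof}

Take as parameters the coefficients of $\beta=\sum_{i<\nu}\beta_ix^i$ and $c=\sum_{i=0}^{n-\nu}c_ix^i$, and put
\[
g=(\beta^m\bmod R)+Rc,\qquad B=\prod_{R(\xi)=0}\beta(\xi).
\]
Then $g(\xi)=\beta(\xi)^m$ at every root $\xi$ of $R$. The leading coefficient of $g$ is $\kappa=c_{n-\nu}$.

\emph{The hypotheses of Theorem \ref{main}.} The polynomial $g$ is linear in $c_0$, with coprime coefficients. So $V$ is geometrically integral, and $\Q(V)$ is purely transcendental over $\Q(x)$. The pullback of $Z$ to $V$ therefore satisfies (C) with $r=\rho$.

Over $\Qbar$, the map $(\beta,c)\mapsto g$ is a Galois cover of the space of polynomials of degree at most $n$. It is branched only along the hyperplanes $g(\xi)=0$, and so not along the discriminant. Hence the geometric monodromy group of $\phi$ is a normal subgroup of $S_n$ containing a transposition. It is therefore $S_n$.

Let $\bu=(\beta_0,\ldots,\beta_{\nu-1},\kappa)$, $\bv=(c_0,\ldots,c_{n-\nu-1})$, and $\gamma=R(x)$. The function $\kappa^\nu\gamma$ is integral over $\Z[\bt]$, with norm $\pm\kappa^{\nu(n-1)}B^m$. So (i) holds with $h=\kappa^{\nu n}B^m$. Every root of $g$ is algebraic over the field generated by the corresponding conjugate of $\gamma$, and the roots of $g$ together with $\bu$ determine $\bv$. So (ii) holds as well.

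\emph{The choice of parameters.} Let $M_0$ be divisible by $(2\nu)!$, by $\disc R$, and by a high power of $m$ specified below. Apply Theorem \ref{main}(a) with $F=B$, and impose also $\beta\equiv1$ and $c\equiv0\pmod{M_0}$. Then $g\equiv1\pmod{M_0}$, and $B$ is prime to $M=M_0M_1$.

Choose a separable $g^*\in\R[x]$ of degree $n$ with exactly $r_1$ real roots. The algebra $\R[x]/(R)$ is a product of copies of $\mathbb C$, so all its elements are $m$-th powers. Hence $g^*$ arises from real parameters $(\beta^*,c^*)$. If $N^{-1}\beta$ and $N^{-m}c$ lie in small fixed cubes around $\beta^*$ and $c^*$, then $N^{-m}g$ is close to $g^*$, and $g$ has exactly $r_1$ real roots.

For large $N$, fix one such $\bu$ in the prescribed class modulo $M$. Each of the $n-\nu$ coordinates of $\bv$ can then run over $Y\asymp N^m$ consecutive members of its class.

Let $G=\prod_{R(\xi)=0}g'(\xi)$. As a polynomial in $c_0$, this has degree $\nu$ and leading coefficient $\pm\disc R$. Each prime $p\mid B$ is prime to $M$, so $p>2\nu$, and $G$ vanishes modulo $p$ for at most $\nu$ residues of $c_0$. Let $\omega$ be the number of primes dividing $B$. For any values of the other coordinates, inclusion--exclusion gives at least
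\[
Y\prod_{p\mid B}\left(1-\frac\nu p\right)-(\nu+1)^\omega\geq 2^{-\omega}Y-(\nu+1)^\omega\gg N^{m-\epsilon}
\]
values of $c_0$ with $\gcd(B,G)=1$. Here we used $0<|B|\leq N^{O(1)}$. We thus obtain $\gg N^{m(n-\nu)-\epsilon}$ points.

\emph{Admissibility.} Let $k'/k$ be the extension generated by a point of $Z$ above $\theta$. Since $\theta$ has degree $n>\nu$, it is neither $0$ nor a root of $R$. So $k'$ is contained in the field generated over $k(\zeta)$ by the $m$-th roots of the $w_j(\theta)$.

The cover has no real branch point. The image of $Z(\R)$ in $\PP^1(\R)$ is therefore open and closed. It contains $\infty$, so it is all of $\PP^1(\R)$, and the real places of $k$ split in $k'$.

Let $p\mid m$. Near the rational point above $\infty$, the inverse of $Z\to\PP^1$ is given by power series in $1/x$ over $\Q$ that converge on some $p$-adic disc. Since $g\equiv1\pmod{M_0}$, we have $|1/\theta|_p\leq|M_0|_p^{1/n}$ at every place of $k$ above $p$. We choose the power of $m$ in $M_0$ so that $1/\theta$ lies in that disc; this choice depends only on $Z$ and $n$. Then $Z$ has a point above $\theta$ over the completion of $k$, so the place splits in $k'$.

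Finally, let $p\nmid m$, and let $v$ be a normalized valuation of $k(\zeta)$ above $p$. If $v(\theta)<0$, each $w_j(\theta)$ is a unit. Otherwise Lemma \ref{val}(b) and $\gcd(B,G)=1$ show that $v(\theta-\xi)$ is $0$ or $mv(\beta(\xi))$ for every root $\xi$ of $R$. As $m\mid\sum a'$, it follows that $m\mid v(w_j(\theta))$. Hence the Kummer extension is unramified at $v$. The extension $k(\zeta)/k$ is unramified above $p$, and therefore so is $k'/k$.

\emph{The count.} By Theorem \ref{main}(a) and (c), we obtain $\gg N^{m(n-\nu)-2\epsilon}$ nonisomorphic $S_n$-fields of signature $(r_1,r_2)$ with $\rk_m\Cl(k)\geq\rho$. They satisfy $|d_k|\ll N^{2m(n-1)}$, and the theorem follows.
\end{proof}

\end{document}
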